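\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\B}{\mathbf}
\newcommand{\Sg}{\mathbf{\Sigma}_g}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Push}{\operatorname{Push}}
\newcommand{\X}{\mathrm{X}}

\begin{document}

\title[Translation numbers and the autonomous metric]{Translation numbers and
the autonomous metric on groups of Hamiltonian diffeomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed oriented surface $\Sg$ of genus $g>1$ with an area form.
Brandenbursky proved that for every $m$ the group $\Ham(\Sg)$, with the
autonomous metric, contains a bi-Lipschitz embedded subgroup $\B Z^m$. We give
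a short proof of this theorem, valid also for $g=1$. In place of
quasi-morphisms coming from curve complexes it uses an explicit linear
combination of three Poincar\'e translation numbers. Each generator of the
subgroup is a product of two explicit autonomous diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sg$ is a closed connected oriented surface of genus $g\geq1$ with
an area form $\omega$, and $\Ham(\Sg)$ is its group of Hamiltonian
diffeomorphisms. For $g>1$ Brandenbursky \cite[Theorem 3]{B} found free abelian
subgroups of every finite rank in $\Ham(\Sg)$ which are bi-Lipschitz embedded
for the autonomous metric. His proof applies the averaging construction of
Gambaudo and Ghys \cite{GG} to the quasi-morphisms on mapping class groups
provided by a deep theorem of Bestvina, Bromberg and Fujiwara \cite{BBF}.

We show that a classical quasi-morphism, the translation number, is enough.
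Mark two points on $\Sg$ and make the second one a cone point of order $k$. The
mapping class group acts on the circle at infinity of this orbifold, and one can
measure how much it turns the circle around the first point. For a Dehn twist
the answer is $0$, $1$ or $1/k$, whereas for a certain product of twists it is
always an integer. The theorem follows from these two facts when $k$ runs over
distinct primes.

\subsection{Quasi-morphisms and main results}

We begin with notation. A real function $\psi$ on a group is a
\emph{quasi-morphism} if its \emph{defect}
$$D_\psi:=\sup_{f,h}|\psi(fh)-\psi(f)-\psi(h)|$$
is finite. It is \emph{homogeneous} if $\psi(f^n)=n\psi(f)$ for all $f$ and all
$n\in\B Z$. The limit $\overline\psi(f):=\lim_{n\to\infty}\psi(f^n)/n$ is a
homogeneous quasi-morphism with $|\overline\psi-\psi|\leq D_\psi$, so that
$D_{\overline\psi}\leq4D_\psi$. Homogeneous quasi-morphisms are invariant under
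conjugation and additive on commuting elements. See \cite[Section 2.2]{Cal} for
these facts.

Let $\X$ be the space of ordered pairs of distinct points of $\Sg$, with the
product measure, and fix $z=(z_1,z_2)\in\X$. Let $\MCG$ be the group of
orientation-preserving mapping classes of $\Sg$ fixing each of $z_1,z_2$. We
write $T_c$ for the left Dehn twist about a simple closed curve $c$ avoiding
these points; the curve may be inessential. A \emph{multitwist} is a product of
powers of twists about disjoint curves.

\begin{thm}\label{T:qm}
For every integer $k\geq4$ there is a homogeneous quasi-morphism
$\varphi_k\colon\MCG\to\B R$ with the following properties.
\begin{enumerate}
\item[(a)] It vanishes on all Dehn twists, and hence on all multitwists.
\item[(b)] Let a non-separating simple closed curve $C\subset\Sg$ cross an
embedded closed disc $B$ in a single arc, cutting it into two halves which
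contain $z_1$ and $z_2$, respectively, in their interiors. Let
$\beta=T_C^{e}\,T_{\partial B}^{q}$, where $e\neq0$ and $q\in6\B Z$. Then
$$\varphi_k(\beta)\in -q+k\B Z,\qquad\text{and}\qquad
\varphi_k(\beta)=0\ \text{ if } k\mid q.$$
\end{enumerate}
\end{enumerate}
\end{thm}

To pass to $\Ham(\Sg)$ we use the Gambaudo--Ghys construction, in the form given
to it by Brandenbursky and Marcinkowski \cite{BM}. In Section \ref{S:GG} we
choose for every $x\in\X$ a diffeomorphism $s_x$ of $\Sg$, isotopic to $\Id$,
with $s_x(z)=x$. For $f\in\Ham(\Sg)$ and a homogeneous quasi-morphism $\varphi$
on $\MCG$ put
$$
\gamma(f;x):=[s_{f(x)}^{-1}\circ f\circ s_x]\in\MCG,\qquad
\Phi(f):=\int_{\X}\varphi(\gamma(f;x))\,dx .
$$
A diffeomorphism is \emph{autonomous} if it is the time-one map of the
Hamiltonian flow of a time-independent smooth function $H\colon\Sg\to\B R$.

\begin{thm}\label{T:GG}
Suppose that $\varphi$ vanishes on all Dehn twists.
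\begin{enumerate}
\item[(a)] The function $\Phi$ is a well defined quasi-morphism on $\Ham(\Sg)$,
and $\overline\Phi$ vanishes on all autonomous diffeomorphisms.
\item[(b)] If two autonomous diffeomorphisms $a,b$ fix every point of a Borel
set $E\subset\X$, then
$$\Bigl|\overline\Phi(ab)-\int_E\varphi(\gamma(ab;x))\,dx\Bigr|
\leq4D_\varphi\vol(\X\setminus E).$$
\end{enumerate}
\end{thm}

\subsection{Application to the autonomous metric}

The \emph{autonomous norm} $\|f\|_{\Aut}$ is the least number of autonomous
diffeomorphisms whose product is $f$. It is finite on $\Ham(\Sg)$ by Banyaga's
simplicity theorem \cite{Ba}, which plays no further role here. The bi-invariant
\emph{autonomous metric} is $\B d_{\Aut}(f,h):=\|fh^{-1}\|_{\Aut}$. Our goal is
the following statement, which for $g>1$ is \cite[Theorem 3]{B}.

\begin{thm}\label{T:main}
For all $g\geq1$ and $m\in\B N$ there are a homomorphism
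$I\colon\B Z^m\to\Ham(\Sg)$ and a constant $\kappa>0$ such that
$$\kappa\sum_{j=1}^m|d_j|\leq\|I(d)\|_{\Aut}\leq2\sum_{j=1}^m|d_j|
\qquad\text{for all } d\in\B Z^m .$$
Thus $I$ is injective, and it is bi-Lipschitz from the word metric to the
autonomous metric.
\end{thm}

\textbf{Remarks.}
\begin{enumerate}
\item
The analogous theorem is due to Brandenbursky and K\k{e}dra \cite{BK} for the
disc, and to Brandenbursky and Shelukhin \cite{BS2} for the sphere.
Unboundedness of the metric on the torus was proved in \cite{BKS}, also with
pairs of points. For $g>1$ there are further proofs of unboundedness in
\cite{BS1,BM}. They rely on the curve complex quasi-morphisms of Bestvina and
Fujiwara \cite{BF} and do not produce subgroups of arbitrary rank.
\item
The translation numbers $\tau_k$ used below are orbifold versions of the
fractional Dehn twist coefficient, whose description as a translation number is
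found in Malyutin \cite{Mal} and Ito--Kawamuro \cite[Theorem 4.16]{IK1}. Its
behaviour under finite branched coverings is studied in \cite{IK2}. The circle
at infinity of $\Sg$ itself was used to build quasi-morphisms on diffeomorphism
groups by Gambaudo--Ghys \cite{GG} and Py \cite{Py}. What we add is the
comparison of different cone orders.
\item
The plan of detecting disjointly supported diffeomorphisms by quasi-morphisms
that vanish on autonomous ones comes from \cite{BK,B}. So does the observation
that autonomous flows trace multitwists up to a bounded error. Evaluating an
averaged quasi-morphism on twists supported in thin annuli goes back to Ishida
\cite{I}, see also \cite{BM}, and tent-shaped Hamiltonians are used in
\cite{BKS}. No result of these papers is assumed below.
\end{enumerate}

\section{Proofs}

\subsection{Proof of Theorem \ref{T:qm}}

Fix a small closed disc $\Delta$ centered at $z_1$, with $z_2\notin\Delta$. Let
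$\MCG_\Delta$ be the mapping class group defined by homeomorphisms and isotopies
which fix $\Delta\cup\{z_2\}$ pointwise. We use four textbook facts.

\begin{itemize}
\item
The natural map $\MCG_\Delta\to\MCG$ is onto, and its kernel is generated by the
central twist about a curve parallel to $\partial\Delta$
\cite[Proposition 3.19]{FM}.
\item
For $k\geq2$, the surface $\Sg$ with a cone point of order $k$ at $z_2$ has
negative orbifold Euler characteristic. So it is the quotient of the Poincar\'e
disc $\B D$ by a cocompact Fuchsian group $\Gamma_k$ \cite[\S2]{Sc}. The
projection $\pi\colon\B D\to\Sg$ is the universal orbifold covering; it is
branched, with order $k$, exactly over $z_2$. Homeomorphisms and isotopies fixing
$z_2$ lift to $\B D$. We arrange that $\pi$ preserves orientation and
$\pi(0)=z_1$.
\item
A lifted homeomorphism normalizes $\Gamma_k$. Hence it is a quasi-isometry and
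extends to a homeomorphism of the closed disc $\overline{\B D}$
\cite[I.8.19, III.H.3.9]{BH}. By cocompactness a lifted isotopy moves points a
bounded hyperbolic distance, so it extends to an isotopy of $\overline{\B D}$
which is stationary on $\partial\B D$.
\item
On the group of homeomorphisms $F$ of $\B R$ commuting with
$\theta\mapsto\theta+1$, the translation number $\lim_{n\to\infty}F^n(0)/n$ is a
homogeneous quasi-morphism \cite[Section 2.3]{Cal}. If $F(\theta)=\theta+l$ for
some $\theta\in\B R$ and $l\in\B Z$, it equals $l$.
\end{itemize}

A loop in $\Sg\setminus\{z_2\}$ based at $z_1$ determines an element of
$\Gamma_k$. This element has infinite order if the loop is non-zero in
$H_1(\Sg;\B Z)$, because that group is a torsion-free quotient of $\Gamma_k$.

\subsubsection{Construction of $\varphi_k$}
Let $f$ be a homeomorphism fixing $\Delta\cup\{z_2\}$ pointwise, and let
$\tilde f\colon\overline{\B D}\to\overline{\B D}$ be its lift which is the
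identity near $0$. Lift once more, to the universal covering
$$(0,1]\times\B R\to\overline{\B D}\setminus\{0\},\qquad
(\rho,\theta)\mapsto\rho\exp(2\pi i\theta),$$
taking the lift $\hat f$ which is the identity for small $\rho$. The restriction
of $\hat f$ to the line $\rho=1$ commutes with $\theta\mapsto\theta+1$. During an
isotopy of $f$ this restriction varies continuously and covers a fixed map of
the circle, so it does not change. We obtain an action of $\MCG_\Delta$ on the
line, whose translation number is a homogeneous quasi-morphism
$$\tau_k\colon\MCG_\Delta\to\B R .$$

Over a fixed point of $\tilde f$ in $\overline{\B D}\setminus\{0\}$ the map
$\hat f$ adds an integer to $\theta$; call it the \emph{shift}. The shift is
locally constant on the fixed set, it is zero near $0$, and at a fixed point on
$\partial\B D$ it equals $\tau_k(f)$.

\begin{lem}\label{L:twist}
Let $T_c$ be performed in a thin open annulus $N$ about $c$, whose closure misses
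$\Delta\cup\{z_2\}$. Let $W$ be the component of $\Sg\setminus N$ containing
$\Delta$. Then
$$
\tau_k(T_c)=
\begin{cases}
0&\text{if $W$ is not a disc,}\\
1&\text{if $W$ is a disc and $z_2\notin W$,}\\
1/k&\text{if $W$ is a disc and $z_2\in W$.}
\end{cases}
$$
In the last case $T_c^k$ acts on the line as $\theta\mapsto\theta+1$.
\end{lem}

\begin{proof}
If $W$ is not a disc, then $c$ is non-separating or $W$ has positive genus. In
both cases $W$ contains a loop which is non-zero in $H_1(\Sg;\B Z)$. The
component $\widetilde W$ of $\pi^{-1}(W)$ containing $0$ is therefore invariant
under an element of $\Gamma_k$ of infinite order, so it accumulates at a point of
$\partial\B D$. The lift of $T_c$ fixes the connected set
$\widetilde W\setminus\{0\}$ pointwise. Hence it fixes that boundary point, with
shift $0$.

Let $W$ be a disc. Put $l=k$ if $z_2\in W$, and $l=1$ otherwise. The preimage of
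the disc $W\cup\overline N$ is a locally finite union of disjoint closed discs,
each mapped with degree $l$. Its complement $Z\subset\B D$ is connected and
$\Gamma_k$-invariant, so its closure is connected and contains $\partial\B D$.
The lift of $T_c^l$ is a single left twist in each component of $\pi^{-1}(N)$ and
the identity elsewhere. Exactly one of these annuli surrounds $0$. Thus the shift
is $1$ on $Z$, and therefore on all of $\partial\B D$. So $T_c^l$ acts as
$\theta\mapsto\theta+1$, and $\tau_k(T_c)=1/l$.
\end{proof}

By the lemma, $k\tau_k(T_c)$ is an affine function of $k$ for every $c$. Hence
$$
\varphi_k:=k\,\tau_k+2(k-3)\,\tau_2-3(k-2)\,\tau_3
$$
vanishes on all Dehn twists in $\MCG_\Delta$. In particular it vanishes on the
central kernel of $\MCG_\Delta\to\MCG$, so it descends to a homogeneous
quasi-morphism on $\MCG$. Since every curve can be isotoped off $\Delta$, this
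proves (a).

\subsubsection{The value on $\beta$}
After an isotopy of $B$ and $C$ we may assume that $\Delta$ lies inside one half
of $B$. Let $C'$ be a curve parallel to $C$ and disjoint from $B$, such that the
annulus between $C$ and $C'$ contains this half and not the other one. Put
$$w:=T_{C'}^{-e}\,T_C^{e}\,T_{\partial B}^{q}.$$
Since $T_{C'}$ commutes with the other two twists,
$\varphi_k(\beta)=\varphi_k(w)$.

Let $l\geq2$ divide $q$. By Lemma \ref{L:twist}, in the action defining $\tau_l$
the element $T_{\partial B}^q$ is the translation by the integer $q/l$. The same
lemma gives $\tau_l(T_C)=\tau_l(T_{C'})=0$, so
$$\tau_l(w)=\tau_l(T_{C'}^{-e}T_C^{e})+q/l=q/l.$$
Taking $l=2$ and $l=3$ we get
$$\varphi_k(\beta)=k\,\tau_k(w)-q,$$
and taking $l=k$ we see that this is zero when $k\mid q$.

It remains to show that $\tau_k(w)$ is always an integer. The map
$T_{\partial B}^q$ is obtained from $\Id$ by spinning $B$ about $z_2$. The map
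$T_{C'}^{-e}T_C^e$ is obtained from $\Id$ by spinning the annulus between $C$ and
$C'$. So there is an isotopy from $\Id$ to $w$ which fixes $z_2$ and moves $z_1$
along a loop of class $\pm e[C]\neq0$ in $H_1(\Sg;\B Z)$. The corresponding
element $\eta\in\Gamma_k$ has infinite order. As $\Gamma_k$ is discrete, $\eta$
is not elliptic, and it fixes a point of $\partial\B D$.

Lift the isotopy, starting from the identity of $\B D$. It ends at a lift $w'$ of
$w$ which is the identity on $\partial\B D$ and satisfies $w'(0)=\eta(0)$. Thus
$\tilde w=\eta^{-1}w'$ has a fixed point on $\partial\B D$, and $\tau_k(w)$, being
the shift at this point, is an integer.
\qed

\subsection{Proof of Theorem \ref{T:GG}}\label{S:GG}

\subsubsection{The integral is well defined}
We use the usual compactification $\overline\X$ of $\X$, in which the diagonal of
$\Sg\times\Sg$ is replaced by its circle bundle of normal directions. It is a
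compact manifold with boundary whose interior is $\X$. Near the boundary it has
local coordinates $(x_1,\rho,\xi)$, where $x_2=x_1+\rho\xi$, $\rho\geq0$ and
$|\xi|=1$. For a diffeomorphism $f$ of $\Sg$ we have
$$f(x_1+\rho\xi)-f(x_1)=\rho\int_0^1Df(x_1+s\rho\xi)\,\xi\,ds,$$
and the integral is smooth and nowhere zero. Hence a smooth isotopy of $\Sg$
induces a smooth isotopy of $\overline\X$. We measure lengths in a Riemannian
metric on $\overline\X$. By compactness, loops of bounded length represent only
finitely many elements of $\pi_1(\overline\X,z)=\pi_1(\X,z)$.

Cover $\overline\X$ by finitely many closed coordinate balls and half-balls. In
each choose a point of $\X$, and join $z$ to it by a path in $\X$. For $x\in\X$
take the first chart containing $x$, and let $\sigma_x$ be the chosen path
followed by the straight segment to $x$. These paths lie in $\X$, have bounded
length, and depend continuously on $x$ on each piece of a finite Borel partition.
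Let $s_x$ be the end of a smooth isotopy of $\Sg$ which starts at $\Id$ and moves
$z$ along $\sigma_x$.

Extending loops to isotopies in the same way gives the point-pushing
homomorphism $\Push\colon\pi_1(\X,z)\to\MCG$, with loops composed from right to
left \cite[Sections 4.2 and 9.1]{FM}. If $f_t$ is a smooth isotopy from $\Id$ to
$f$, then $\gamma(f;x)$ is the push of the loop made of $\sigma_x$, the
trajectory $f_t(x)$, and $\sigma_{f(x)}$ reversed. The length of this loop is
bounded independently of $x$. So $\gamma(f;\cdot)$ is a Borel function with
finitely many values, and $\Phi(f)$ is defined.

For a Borel set $Y\subset\X$ put $\Phi_Y(f):=\int_Y\varphi(\gamma(f;x))\,dx$.
From the identity
\begin{equation}\label{eq:cocycle}
\gamma(fh;x)=\gamma(f;h(x))\,\gamma(h;x)
\end{equation}
and the invariance of the measure, $\Phi_Y$ is a quasi-morphism of defect at most
$D_\varphi\vol(Y)$ on the group $G_Y:=\{f\in\Ham(\Sg)\mid f(Y)=Y\}$.

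\subsubsection{Mapping classes traced by autonomous flows}

\begin{lem}\label{L:aut}
If $h\in G_Y$ is autonomous, then $\overline\Phi_Y(h)=0$.
\end{lem}

\begin{proof}
Let $h=h_1$, where $h_t$ is the flow of $H$. By Sard's theorem the critical values
of $H$ form a null set, and so its preimage under the submersion
$H|_{\{dH\neq0\}}$ is null. Hence almost every point of $\Sg$ is a critical point
or lies on a regular level. Its orbit is then a point or an embedded circle. By
Fubini's theorem, for almost every $x=(x_1,x_2)$ the orbits $O_1,O_2$ of
$x_1,x_2$ are of this kind and are disjoint. Fix such an $x$. Its trajectory stays
in the compact manifold $K:=O_1\times O_2\subset\X$.

Pushing $x_i$ once around a circle $O_i$ gives the product of opposite twists
about the two boundary curves of a thin neighborhood of $O_i$
\cite[Fact 4.7]{FM}. All these curves are disjoint. Hence the push of any loop in
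$K$ based at $x$, joined to $z$ by $\sigma_x$, is a multitwist.

Close up the trajectory $\{h_t(x)\}_{0\leq t\leq n}$ by a shortest path in $K$.
This writes $\gamma(h^n;x)$ as the product of the push of a loop whose length is
bounded independently of $n$, and a multitwist. The first factor takes finitely
many values and $\varphi$ vanishes on the second, so $\varphi(\gamma(h^n;x))$ is
bounded in $n$. Thus $\frac1n\varphi(\gamma(h^n;\cdot))\to0$ almost everywhere. By
\eqref{eq:cocycle} these functions are bounded in absolute value by
$\max|\varphi(\gamma(h;\cdot))|+D_\varphi$, and dominated convergence applies.
\end{proof}

The case $Y=\X$ gives (a). For (b) take $Y=\X\setminus E$. Both $a$ and $b$ belong
to $G_Y$, so $\overline\Phi_Y(a)=\overline\Phi_Y(b)=0$, and therefore
$$|\overline\Phi_Y(ab)|\leq D_{\overline\Phi_Y}\leq4D_\varphi\vol(Y).$$
For $x\in E$ we have $\gamma((ab)^n;x)=\gamma(ab;x)^n$. Consequently
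$$\overline\Phi(ab)=\int_E\varphi(\gamma(ab;x))\,dx+\overline\Phi_Y(ab),$$
and (b) follows.
\qed

\subsection{Proof of Theorem \ref{T:main}}

Choose distinct primes $k_1,\ldots,k_m\geq5$ and put $q_j:=6\prod_{i\neq j}k_i$.
Let $\overline\Phi_i$ be the homogeneous quasi-morphism on $\Ham(\Sg)$ induced by
$\varphi_{k_i}$.

\subsubsection{Construction of the generators}
Take disjoint parallel non-separating curves $C_1,\ldots,C_m$. For a small
$0<r<\frac14$ they have disjoint neighborhoods
$A_j\cong\B R/\B Z\times(-3r,3r)$, with coordinates $(u,v)$ in which
$\omega=du\wedge dv$ and $C_j=\{v=0\}$. In $A_j$ consider the curves
$C_j^\pm=\{v=\pm2r\}$, the disc $B_j=\{u^2+v^2\leq r^2\}$, where we take
$|u|\leq\frac12$, and the two functions
$$\max(0,\,2r-|v|),\qquad \pi q_j\max(0,\,r^2-u^2-v^2).$$
Let $\varepsilon>0$ be small, and let $U$ be the union of the closed
$\varepsilon$-neighborhoods of all the circles $C_j,C_j^\pm,\partial B_j$. Smooth
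each of the two functions within distance $\varepsilon$ of its corners, the first
as a function of $v$ and the second as a function of $u^2+v^2$. Extend them by
zero to $\Sg$, let $a_j$ and $b_j$ be the time-one maps of their flows, and put
$f_j:=a_jb_j$.

Away from the corners the first flow makes $0$ or $\pm1$ full turns in unit time,
and the second makes $0$ or $\pm q_j$. Hence $a_j$ and $b_j$ are the identity
outside $U$. Up to isotopies supported in $U$,
\begin{equation}\label{eq:ab}
a_j=\bigl(T_{C_j^+}^{-1}\,T_{C_j^-}^{-1}\,T_{C_j}^{2}\bigr)^{\pm1},\qquad
b_j=T_{\partial B_j}^{\pm q_j}.
\end{equation}
The signs depend only on conventions. The $f_j$ have disjoint supports, so
$$I(d):=f_1^{d_1}\circ\cdots\circ f_m^{d_m}$$
is a homomorphism, and $\|I(d)\|_{\Aut}\leq2\sum_j|d_j|$.

\subsubsection{The lower bound}
Let $E\subset\X$ consist of the pairs with both points outside $U$. For $x\in E$
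the class $\gamma(f_j;x)$ is the class of $f_j$ on the surface with marked points
$x_1,x_2$, carried to $\MCG$ by $s_x$. The twists about $C_j^\pm$ commute with the
other twists in \eqref{eq:ab}. They can therefore be discarded when we evaluate
$\varphi_{k_i}$, and we are left with $T_{C_j}^{\pm2}T_{\partial B_j}^{\pm q_j}$.
There are three cases.

\begin{itemize}
\item
At most one of $x_1,x_2$ lies in $B_j$. Then $T_{\partial B_j}$ is trivial, and
the value is $0$.
\item
Both lie in the same half of $B_j$. Then $\partial B_j$ can be isotoped off $C_j$
in the complement of $x_1,x_2$. The class is a multitwist, and the value is $0$.
\item
They lie in different halves. By Theorem \ref{T:qm}(b) the value is $0$ if
$i\neq j$. If $i=j$ it is an integer congruent to $\mp q_j$ modulo $k_j$, with a
sign independent of $x$.
\end{itemize}

The pairs of the third kind form $(V_+\times V_-)\cup(V_-\times V_+)$, where
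$V_\pm$ are the two components of $B_j\setminus U$. These are open discs of a
common area $\alpha$, which does not depend on $j$ and tends to $\pi r^2/2$ as
$\varepsilon\to0$. The value is constant on each of the two products. Indeed, two
pairs in the same product differ by a diffeomorphism supported in $V_+\cup V_-$.
It commutes with $f_j$, so the two mapping classes are conjugate. Thus
$$\int_E\varphi_{k_i}(\gamma(f_j;x))\,dx=\alpha^2n_{ij},$$
where $n_{ij}=0$ for $i\neq j$, and $n_{jj}$ is an integer congruent to $\mp2q_j$
modulo $k_j$. Since $k_j\nmid2q_j$, we have $|n_{jj}|\geq1$.

The $\varphi_{k_i}$ do not depend on $\varepsilon$, and
$\vol(\X\setminus E)\to0$ as $\varepsilon\to0$. By Theorem~\ref{T:GG}(b) we can
therefore fix $\varepsilon$ so small that
$$\bigl|\overline\Phi_i(f_j)-\alpha^2n_{ij}\bigr|\leq\frac{\alpha^2}{2m}
\qquad\text{for all } i,j.$$
Given $d\in\B Z^m$, choose $i$ with $|d_i|$ maximal. As the $f_j$ commute,
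$$
|\overline\Phi_i(I(d))|=\Bigl|\sum_jd_j\,\overline\Phi_i(f_j)\Bigr|
\geq\alpha^2|d_i|-\frac{\alpha^2}{2m}\sum_j|d_j|
\geq\frac{\alpha^2}{2m}\sum_j|d_j| .
$$
Let $D>0$ bound the defects of $\overline\Phi_1,\ldots,\overline\Phi_m$. By
Theorem \ref{T:GG}(a) we have $|\overline\Phi_i(f)|\leq D\|f\|_{\Aut}$ for every
$f$. This proves the theorem with $\kappa=\alpha^2/(2mD)$.
\qed

\section{Comparison with the original proof}

The argument above differs from that of \cite{B} in three places.

First, \cite{B} needs infinitely many quasi-morphisms on a mapping class group
which stay independent on the braid group of a disc. They are imported from
\cite{BBF}, and so depend on the hyperbolicity of curve complexes, subsurface
projections and the Nielsen--Thurston classification. Here they are replaced by
the $\varphi_k$, whose properties follow from Lemma~\ref{L:twist} and the fact
that a non-elliptic isometry of $\B D$ fixes a point at infinity.

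Second, \cite{B} obtains the generators from an injectivity theorem for the
Gambaudo--Ghys map, combined with lemmas of \cite{BK}. Here they are written down
directly. Each is a product of two autonomous maps, so the error caused by
smoothing is bounded by a defect, and no estimate of braid lengths in the
smoothing region is required.

Third, the convergence of the integral is deduced in \cite{B} from Banyaga's
fragmentation theorem and the known case of the disc. We use pairs of points
rather than triples, and convergence follows from the compactness of
$\overline\X$.

The other results of \cite{B}, on general surface braid groups, the fragmentation
metric and Calabi quasi-morphisms, are neither used nor reproved here.

\end{document}
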